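# Counting the shadows of a Kerr black hole with a torn accretion disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ray tracing at spin $a=0.94$ has shown that a torn accretion disk can split the inner shadow of a Kerr black hole and surround it with dark rings. These rings were expected to continue to all orders and to converge to the critical curve. We treat the problem analytically for every subextremal spin, tilt and viewing direction, defining the order of a shadow ray as its number of equatorial crossings. If the two sub-disks meet at a common radius, the order never exceeds three. The largest possible order is exactly one for $a=0$ and exactly two for $0<a\le 3/5$. If a radial gap separates the sub-disks, shadows of all high orders appear along those arcs of the critical curve where two threshold inequalities hold, and they are absent wherever either inequality is reversed. The threshold for the inner sub-disk has a closed form and equals $2.9448M$ without spin. For several of the simulated configurations the sequence of shadows is indeed infinite. Its high orders, however, are open arcs and never closed rings.

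## 1 Introduction

The Event Horizon Telescope images of M87\* and Sagittarius A\* [1, 2] have made the dark center of a black hole image a measurable object. Its outline depends on the source of light. With a spherical source it is the critical curve, formed by rays that approach bound photon orbits [3]. With an equatorial disk that reaches the horizon it shrinks to the inner shadow, which is bounded by the direct image of the horizon's equator [4].

The inner shadow is sensitive to the geometry of the flow. Hu, Li and Deng showed numerically that a tilted disk can erode and divide it [5]. A tilted disk can also be torn by frame dragging into an aligned inner part and a misaligned outer part [6, 7]. Hu, Li, Deng and He [8] simulated this configuration at $a=0.94$. They found crescents and double shadows when the sub-disks meet at one radius, and a primary and a secondary shadow ring when a gap separates them. They anticipated further rings converging to the critical curve. A finite pixel grid cannot test this expectation, nor can it show how many orders a given geometry allows.

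The closest analytic work concerns bright rings. Johnson et al. [9] and Gralla and Lupsasca [10] showed that successive images of an equatorial source approach the critical curve at a rate set by a Lyapunov exponent. We use their formalism and their logarithmic law for near-critical rays. Bisnovatyi-Kogan and Tsupko described the higher-order images of a Schwarzschild disk [11]. Tsupko, Aratore and Perlick introduced the "radius of merging" at which two such images touch, for a polar observer in spherical symmetry [12]. Our inner threshold is the counterpart of that radius for captured rays in Kerr spacetime. Misaligned rings around a Schwarzschild black hole were ray traced in [13]. None of these works treats a tilted obstacle analytically in Kerr spacetime, where rays are not planar. Controlling that effect is the main task here.

In this paper we bound the order of the shadow of every radially continuous torn disk (theorem 1) and determine when a gap produces infinitely many orders (theorem 2). Section 2 collects the geodesic equations and section 3 defines the model. Section 4 proves the two theorems and applies them to the parameters of [8]. Section 5 discusses the consequences and the remaining questions. We set $G=c=M=1$ and reuse the letters $G$ and $c$ below. All decimal numbers are evaluations of elementary expressions, and no simulation is used.

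## 2 Kerr metric and null geodesics

In Boyer–Lindquist coordinates the metric is

$$ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\varphi)^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2+\frac{\sin^2\theta}{\Sigma}\left[(r^2+a^2)d\varphi-a\,dt\right]^2,$$

with $\Sigma=r^2+a^2\cos^2\theta$, $\Delta=r^2-2r+a^2$ and $0\le a<1$. We write $h=\sqrt{1-a^2}$. The event horizon is at $r_{\rm e}=1+h$ and the inner horizon at $r_-=1-h$.

An observer at infinity has inclination $\Theta\ne\pi/2$ and azimuth $\Phi$. The screen point $p=(x,y)$ corresponds to the ray with constants

$$\lambda=-x\sin\Theta,\quad \eta=y^2+(x^2-a^2)\cos^2\Theta,\quad k^2\equiv\eta+(\lambda-a)^2=y^2+(x+a\sin\Theta)^2 .$$

We trace the ray backward in Mino time $\tau$, with $\tau=0$ at the observer. With $z=\cos\theta$ and $P=r^2+a^2-a\lambda$, the equations of motion are [10, 14]

$$\dot r^2=R\equiv P^2-k^2\Delta=r^4+(a^2-\eta-\lambda^2)r^2+2k^2r-a^2\eta, \tag{2.1}$$

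$$\dot z^2=\eta+(a^2-\eta-\lambda^2)z^2-a^2z^4, \tag{2.2}$$

$$\dot\varphi=-\frac{\lambda}{\sin^2\theta}-\omega(r),\qquad \omega=\frac{a(2r-a\lambda)}{\Delta}=a\left(\frac P\Delta-1\right). \tag{2.3}$$

We use the following standard facts [3, 10, 14, 15].

- The captured rays fill the interior $\mathcal A$ of the closed critical curve $\mathcal C$, and $r$ decreases monotonically along them.
- On $\mathcal C$ we have $\eta>0$, and $R$ has a double root $\tilde r\in(r_{\rm e},4)$, which the ray approaches as $\tau\to\infty$.
- Only rays with $\eta>0$ meet the equatorial plane.
- Outside the horizon, $1/r$ and the direction $(\theta,\varphi)$ depend smoothly on $\tau\ge0$ and on the initial data.

For captured and critical rays, $P>0$ on $[r_{\rm e},\infty)$. If $k>0$, this follows from $P^2\ge k^2\Delta$, since $\Delta$ has only a simple zero at $r_{\rm e}$. If $k=0$, then $P=r^2+a^2\cos^2\Theta$. Hence $R(r_{\rm e})>0$. For $a>0$ the dragging rate

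$$\omega=a\left[\frac{2}{r-r_-}+\frac{P(r_{\rm e})}{\Delta}\right]$$

is therefore positive and increases inward.

For $\eta>0$, define $\nu>\max(a,|\lambda|)$ by $\eta=(\nu^2-a^2)(1-\lambda^2/\nu^2)$, and put $c=|\lambda|/\nu$. Substitution in (2.2) gives

$$z=\pm\sqrt{1-c^2}\,\sin\psi,\qquad \dot\psi=\sqrt{\nu^2-a^2\sin^2\theta}, \tag{2.4}$$

together with $\nu^2\ge\eta+\lambda^2$ and $k=\nu-a\lambda/\nu$. We normalize the phase so that the equatorial crossings occur at $\psi=0,\pi,2\pi,\dots$. They take place at the times $\tau_1,\tau_1+G,\tau_1+2G,\dots$, where

$$G=\int_0^\pi\frac{d\psi}{\dot\psi},\qquad \frac{\pi}{\nu}\le G\le\frac{\pi}{\sqrt{\nu^2-a^2}}. \tag{2.5}$$

The part of a ray between consecutive crossings will be called an arc. Arcs are alternately northern and southern.

On $\mathcal C$ the radial motion is elementary [16]. Writing $\tilde\Delta=\Delta(\tilde r)$, the conditions $R=R'=0$ give

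$$k=\frac{2\tilde r\sqrt{\tilde\Delta}}{\tilde r-1},\qquad \omega(\tilde r)=a\,\frac{\tilde r+1}{\tilde r-1},\qquad -a\lambda=\frac{\tilde r^2(\tilde r-3)+a^2(\tilde r+1)}{\tilde r-1}. \tag{2.6}$$

Moreover $R=(r-\tilde r)^2Q(r)$, where $Q=r^2+2\tilde r r-a^2\eta/\tilde r^2$ is positive on $[r_{\rm e},\infty)$. Define

$$s^2=\frac{4\tilde r\tilde\Delta}{(\tilde r-1)^2},\qquad \kappa^2=Q(\tilde r)=4\tilde r^2-s^2,\qquad s\cosh X(r)=\frac{\kappa^2}{|r-\tilde r|}+2\tilde r\,{\rm sgn}(r-\tilde r), \tag{2.7}$$

with $X>0$. Differentiation shows that $|\dot X|=\kappa$ on both sides of $\tilde r$. The Lyapunov exponent of [9, 10] is $\gamma=\kappa G$.

## 3 Torn disk and shadow orders

We use the geometric model of [8]. The inner sub-disk occupies $\theta=\pi/2$, $r_{\rm e}<r\le r_1$. The outer sub-disk has tilt $\sigma\in[0,\pi/2)$ and occupies $f=0$, $r\ge r_2>r_{\rm e}$, where

$$f=\cos\sigma\cos\theta+j(r)\sin\sigma\sin\theta\cos\varphi . \tag{3.1}$$

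The choice $j=1$ gives a plane in spherical coordinates, and $j=\sqrt{1+a^2/r^2}$ gives a plane in the oblate Cartesian coordinates of [8]. Everything below holds for both choices. In the notation of [8], $r_1=r^{\rm inner}_{\rm out}$ and $r_2=r^{\rm outer}_{\rm in}$. The tear is radially continuous if $r_1=r_2=r_{\rm cut}$.

The observer lies in neither plane. The isometry $(\theta,\varphi)\to(\pi-\theta,\varphi+\pi)$ preserves both sub-disks and reverses the sign of $f$, so we may assume that $f>0$ at the observer.

The shadow $\mathcal S$ consists of the captured rays that miss both sub-disks. Its part $\mathcal S_n$ of order $n$ consists of those with exactly $n$ equatorial crossings. Thus $\mathcal S_0$ is what remains of the usual inner shadow.

Different orders never belong to the same connected component of $\mathcal S$. Crossings are transverse, so they persist under small changes of $p$. A new crossing can appear only at the horizon, where it hits the inner sub-disk.

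For a captured ray with $\eta>0$, let

$$T=\int_{r_{\rm e}}^\infty\frac{dr}{\sqrt R},\qquad T_1=\int_{r_{\rm e}}^{r_1}\frac{dr}{\sqrt R},\qquad W=\frac{T-\tau_1}{G}.$$

The ray has order $n\ge1$ and misses the inner sub-disk exactly when $\tau_1+(n-1)G<T-T_1$ and $\tau_1+nG\ge T$. Therefore

$$\mathcal S_n=\left\{p\in\mathcal A:\ n-1+\frac{T_1}{G}<W\le n,\quad f>0\text{ wherever }r\ge r_2\right\}. \tag{3.2}$$

The curves $W=n$ are the higher-order images of the horizon's equator [4, 10]. They do not depend on the disk.

## 4 Results

### 4.1 Radially continuous tear

**Theorem 1.** *Let $r_1\ge r_2$, with arbitrary tilt and observer.*

1. *For every $0\le a<1$, every shadow ray has order at most three. Rays with $\lambda\ge0$ have order at most two.*
2. *The order is at most two if $a\le3/5$, and at most one if $a=0$.*
3. *For every $\sigma>0$ there are an observer and a tearing radius $r_{\rm cut}$ such that $\mathcal S_2\neq\emptyset$ if $a>0$, and $\mathcal S_1\ne\emptyset$ if $a=0$.*

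The difficulty lies with retrograde rays. Frame dragging opposes their azimuthal motion and could keep them on one side of the tilted plane for many oscillations. The next three lemmas limit this effect.

In these lemmas $a>0$, $\lambda=-\ell<0$, and the ray is captured or critical with $\eta>0$. They also cover equatorial rays with $\ell>a$, for which (2.4) and (2.5) hold with $c=1$ and $\nu=\ell$. Put

$$r=1+h\cosh u,\qquad \sqrt\Delta=h\sinh u,\qquad V=\frac{P}{\sqrt\Delta}=\sqrt\Delta+\frac{2+a\ell}{\sqrt\Delta}+2\coth u .$$

Then $\dot u^2=V^2-k^2$. The function $V$ has a minimum $V_c$ at the radius $\tilde r$ of the critical ray with the same $\lambda$, so (2.6) holds with $V_c$ in place of $k$. For our ray,

$$\nu\le k=\nu+ac\le V_c .$$

We write $d=\tilde u-u$, $\tilde\omega=\omega(\tilde r)$, $\mu=0.76$ and $V_0=2+2\sqrt2$.

**Lemma 1.**

*(i) $V_c\ge2+2\sqrt{2+a\ell}\ge V_0$ and $V\ge V_c\cosh\mu d$.*

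*(ii) $\tilde r>1+\sqrt2$, $\ \tilde r\ge1+2h$ and $a/\sqrt{\tilde\Delta}\le1/(\tilde r-1)$. If $\tilde r\le3$, then $\ell\le\tilde r^2-2\tilde r-1$.*

*(iii) If $T\ge2G$, then $k\ge qV_c$ and $\nu\ge qV_0$ with $q=0.92$. If $T\ge3G$, or if the ray is critical, the same holds with $q=0.99$.*

*Proof.* (i) The first bound follows from the arithmetic–geometric mean inequality and $\coth u>1$. Each of $\sinh u$, ${\rm csch}\,u$ and $\coth u-1$ satisfies $g''\ge g>0$, and hence so does $V-2$. The minimum of $V$ is therefore unique, and $V-2\ge(V_c-2)\cosh d$. Since $1-2/V_0>\mu^2$,

$$V/V_c\ge1+\mu^2(\cosh d-1)\ge\cosh\mu d .$$

(ii) The last equation of (2.6), with $\ell>0$ and $a<1$, gives $(\tilde r-1)(\tilde r^2-2\tilde r-1)>0$. Thus $\tilde r>1+\sqrt2$. For $\tilde r\le3$, the same equation gives the bound on $\ell$ after division by $a$. It also gives

$$h^2<\frac{(\tilde r-1)(\tilde r^2-2\tilde r-1)}{\tilde r+1}\le\frac{(\tilde r-1)^2}{4},$$

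where the second inequality is equivalent to $(3\tilde r+1)(\tilde r-3)\le0$. For $\tilde r>3$ the bound $\tilde r\ge1+2h$ is trivial. Finally, $\tilde\Delta-a^2(\tilde r-1)^2=h^2\tilde r(\tilde r-2)\geq0$.

(iii) Critical rays have $k=V_c$. For a captured ray put $m=k/V_c<1$. Part (i) gives

$$kT\le\frac{2m}{\mu}\int_0^\infty\frac{dv}{\sqrt{\cosh^2v-m^2}}\le\frac{2m}{\mu}\left[\frac\pi2-\frac12\ln(1-m^2)\right].$$

The integral is the complete elliptic integral of modulus $m$. We bounded its power series using $\binom{2n}{n}^216^{-n}\le1/(\pi n)$.

The product of $m$ and the bracket increases with $m$. It is below $2.31$ at $m=0.92$ and below $3.50$ at $m=0.99$. Since $kG\ge\pi$, it must be at least $\mu\pi>2.38$ if $T\ge2G$, and at least $3\mu\pi/2>3.58$ if $T\ge3G$. Hence $k\ge qV_c$.

Suppose that $\nu<qV_0$. Then $a\ell\le\nu<5$ and $\nu\ge k-1>3.4$. Part (i) now yields

$$\nu=k-\frac{a\ell}{\nu}\ge qV_0+a\ell\left[\frac{2q}{\sqrt7+\sqrt2}-\frac1{3.4}\right]\ge qV_0,$$

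a contradiction. ∎

Let $\mathcal E(\zeta)$ be the integral of $\max(\omega-\tilde\omega,0)\,d\tau$ over the part of the ray that lies at least a Mino time $\zeta$ before the horizon. It vanishes for critical rays.

**Lemma 2.** *The excess dragging satisfies*

$$\mathcal E(G)\le\frac{0.55}{\tilde r-1},\qquad \mathcal E(\zeta)\le\frac{a}{2h}\ln\frac1{1-e^{-\mu V_c\zeta}} . \tag{4.1}$$

*Proof.* Only the region $d>0$ contributes. There $\dot d\ge V_c\sinh\mu d$ by lemma 1(i). The time left before the horizon is therefore at most $(\mu V_c)^{-1}\ln\coth(\mu d/2)$. If this time is at least $G\ge\pi/V_c$, then $\tanh(\mu d/2)\le e^{-\mu\pi}<0.092$, which implies $d<1/4$.

The function $P=\Delta+2+a\ell+2\sqrt{\Delta+h^2}$ is concave in $\Delta$. Its slope at $\tilde\Delta$ is $P(\tilde r)/2\tilde\Delta$, because $V$ is stationary there. Bounding $P$ by this tangent line and using lemma 1(ii) gives

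$$\omega-\tilde\omega\le\frac{aV_c}{2\sqrt{\tilde\Delta}}\left(\frac{\tilde\Delta}{\Delta}-1\right)\le\frac{V_c}{2(\tilde r-1)}\left(\frac{\tilde\Delta}{\Delta}-1\right).$$

Since $\cosh\tilde u\ge2$, we have

$$\frac{\tilde\Delta}{\Delta}-1=(\cosh d-\coth\tilde u\,\sinh d)^{-2}-1\le\left(\cosh d-\tfrac{2}{\sqrt3}\sinh d\right)^{-2}-1 .$$

The last function is convex on $[0,1/4]$, vanishes at $0$ and is below $0.83$ at $1/4$. It is thus at most $3.32\,d$. Using $d\tau\le dd/(\mu V_c d)$, we obtain $\mathcal E(G)\le0.83/[2\mu(\tilde r-1)]$. This proves the first bound.

For the second, let $r_c(\zeta)$ solve $dr_c/d\zeta=\sqrt{R_c}$ with $r_c(0)=r_{\rm e}$, where $R_c=\Delta(V^2-V_c^2)\le R$. At time $\zeta$ before the horizon our ray has $r\ge r_c(\zeta)$, so $\omega\le\omega(r_c)$. Equation (2.7) applies to $r_c$, and lemma 1(i) gives $\kappa\ge\mu V_c$. Put $w=1/(\tilde r-r_c)$, with $w=w_{\rm e}$ and $X=X_{\rm e}$ at the horizon. In the partial fraction expansion

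$$\omega=\frac a{2h}\left[\frac{P(r_{\rm e})}{r-r_{\rm e}}-\frac{P(r_-)}{r-r_-}\right]$$

we have $P(r_-)=2r_-+a\ell>0$. The second term therefore contributes negatively to $\omega(r_c)-\tilde\omega$. Also $P(r_{\rm e})w_{\rm e}^2=w'(0)=(s/\kappa)\sinh X_{\rm e}$. Hence

$$\omega(r_c)-\tilde\omega\le\frac a{2h}\frac{P(r_{\rm e})w_{\rm e}^2}{w-w_{\rm e}}=\frac{a}{2h}\frac{\kappa\sinh X_{\rm e}}{\cosh(X_{\rm e}+\kappa\zeta)-\cosh X_{\rm e}}\le\frac a{2h}\frac{\kappa}{e^{\kappa\zeta}-1}.$$

Integration from $\zeta$ to infinity completes the proof. ∎

Let $A(\psi)$ be the continuous branch of $\arctan(c\tan\psi)$ with $A(0)=0$. It satisfies $dA/d\psi=c/\sin^2\theta$ and $c\,|\cot\theta|=\sqrt{1-c^2}\,|\sin A|$. The second claim of the next lemma is the analogue, for infalling rays, of the familiar dragging of the nodes of retrograde spherical orbits [15].

**Lemma 3.** *Along the ray, $\dot A-\omega\le\dot\varphi\le\dot A-\omega+a^2/\nu$. Over a complete arc, $\varphi$ increases by less than $\pi$.*

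*Proof.* The first claim follows from

$$\frac{\ell}{\sin^2\theta}-\dot A=\frac{c(\nu-\dot\psi)}{\sin^2\theta}=\frac{ca^2}{\nu+\dot\psi}.$$

For the second, put $U=1/r$. Equation (2.1) gives $\dot U^2\ge1-\nu^2U^2$, so $U\ge1/\nu$ once $\tau\ge\pi/2\nu$. Since $\omega>2aU$, we have

$$\omega>2a/\nu\qquad\text{for }\tau\ge\pi/2\nu . \tag{4.2}$$

By (2.5) this covers the second half of any complete arc. On that arc $\int\omega\,d\tau>aG/\nu\ge a^2G/\nu$, while $A$ increases by $\pi$. ∎

We can now show that no ray stays on one side of the tilted plane for long.

**Proposition 1.** *Let $a>0$ and $\sigma>0$, and consider a captured or critical ray.*

*(a) If $\lambda\ge0$ and the ray has at least three crossings, then $f<0$ somewhere on its first two arcs.*

*(b) If $\lambda<0$ and the ray has at least four crossings, the same conclusion holds.*

*(c) If $\lambda<0$, $a\le3/5$ and the ray has at least three crossings, then $f\le0$ somewhere on its first two arcs.*

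*Proof.* One of the first two arcs is southern. Suppose that $f\ge0$ on both. For $\lambda\ne0$, equation (3.1) then forces $\cos\varphi\ge0$ at all three crossings and on the whole southern arc. Along that arc, $\varphi$ remains in a single interval $I_m=[2\pi m-\pi/2,\ 2\pi m+\pi/2]$.

(a) If $\lambda>0$, then $-\dot\varphi>\lambda/\sin^2\theta\ge\dot A$. The azimuth changes by more than $\pi$ on each arc, which is a contradiction. If $\lambda=0$, the southern arc passes through the pole, where $f=-\cos\sigma<0$.

(b) By lemma 3, the index $m$ cannot increase across the northern arc. Regard $\varphi$ as a function of $\psi$, and let $0\le\beta<\pi/2$. We obtain

$$\begin{aligned}\varphi(2\pi)-\varphi(\beta)&\le\pi&&\text{if the first arc is southern,}\\ \varphi(2\pi-\beta)-\varphi(0)&\le\pi&&\text{if the second arc is southern.}\end{aligned}\tag{4.3}$$

On either segment, $A$ increases by $2\pi-\arctan(c\tan\beta)\ge2\pi-c\tan\beta$. The segment lasts at most $(2\pi-\beta)/\sqrt{\nu^2-a^2}$. Because there is a fourth crossing, it ends at least a time $G$ before the horizon.

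Lemma 1(iii) gives $\nu\ge4.78$ and $V_c\le(\nu+c)/0.99$. Together with (2.6) and lemma 1(ii), this yields

$$\frac{V_c}{\sqrt{\nu^2-a^2}}\le1.033+0.217c,\qquad \frac{\tilde\omega}{V_c}\le F\equiv\frac{\tilde r+1}{2\tilde r(\tilde r-1)} .$$

By lemmas 2 and 3, the increase of $\varphi$ on the segment is at least $2\pi-\Lambda$, where

$$\Lambda=c\tan\beta+(2\pi-\beta)(1.033+0.217c)F+\frac{0.55}{\tilde r-1}.$$

It suffices to choose $\beta$ so that $\Lambda<\pi$.

If $\tilde r\ge3$, take $\beta=0$. Then $F\le1/3$ and $\Lambda\le(2\pi/3)(1.25)+0.275<2.90$.

If $\tilde r<3$, take $\beta=\pi/3$ and write $\tilde r=(1-\xi)(1+\sqrt2)+3\xi$ with $0<\xi<1$. The functions $F$, $1/(\tilde r-1)$ and $\tilde r^2-2\tilde r-1$ are convex, so they lie below their chords:

$$F\le\frac12-\frac\xi6,\qquad\frac1{\tilde r-1}\le0.7072-0.2071\xi,\qquad c=\frac\ell\nu\le\frac{2\xi}{4.78}\le0.42\xi .$$

Consequently

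$$\Lambda\le0.728\xi+\frac{5\pi}3\left(\frac12-\frac\xi6\right)(1.033+0.092\xi)+0.389-0.113\xi\le3.094-0.04\xi<\pi .$$

In both cases (4.3) is contradicted.

(c) Suppose that $f>0$ on both arcs. Lemma 1 gives $\nu\ge4.44$ and $\tilde\omega\le a(1+1/h)\le1.35$. We also have $\sqrt{\nu^2-a^2}>4.39$ and $a/2h\le3/8$. The point $\psi=2\pi-1/4$ lies at least a time $1/(4V_c)$ before the horizon. The second bound in (4.1) therefore gives

$$\int_{\psi=0}^{2\pi-1/4}\omega\,d\tau\le\frac{1.35}{4.39}\left(2\pi-\frac14\right)+\frac38\ln\frac1{1-e^{-0.19}}<2.52 .$$

With $\alpha=\arctan(c\tan\frac14)\le1/4$, lemma 3 yields

$$\varphi(2\pi-\tfrac14)-\varphi(0)>2\pi-\alpha-2.52>\pi+\alpha. \tag{4.4}$$

If the second arc is southern, this contradicts (4.3).

Otherwise the first arc is southern and lies in some $I_m$. At its polar turning point, $f>0$ implies $j\tan\sigma>\sqrt{1-c^2}/c$. This inequality persists on the second arc, because $j$ does not decrease inward. There $f>0$ gives

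$$\cos\varphi>-\frac{\cot\theta}{j\tan\sigma}\ge-|\sin A| .$$

Thus $\varphi$ never reaches $2\pi m+\pi$. At $\psi=2\pi-1/4$ we have $|\sin A|=\sin\alpha$, so $\varphi<2\pi m+\pi/2+\alpha$. Since $\varphi(0)\ge2\pi m-\pi/2$, this contradicts (4.4). ∎

*Proof of theorem 1.* Every crossing of a shadow ray lies at $r>r_1\ge r_2$. Hence $f>0$ from the observer to the last crossing. If $\sigma=0$, no crossing is possible. If $a=0$, both $f$ and $z$ are sinusoids in the angle swept by the ray, so $f$ vanishes on any complete arc. The remaining upper bounds follow from proposition 1.

For part 3 with $a>0$, consider equatorial retrograde rays. As $\ell$ increases from $a$ to its critical value, $T/G$ varies continuously from $0$ to $\infty$. Let $\ell_0$ be the first value at which $T=2G$. On this ray put $\chi(\tau)=\varphi(\tau)-\varphi(0)=\ell_0\tau-\int_0^\tau\omega\,d\tau'$. We claim that $0\le\chi<\pi$ on $[0,G]$.

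The function $\chi$ is concave and vanishes at $0$. Lemmas 1 and 2 give $\tilde\omega<2.42$, $G<0.73$ and $\mathcal E(G)<0.39$. Hence $\chi(G)\ge\pi-\tilde\omega G-\mathcal E(G)>0$, which proves the lower bound. The upper bound is clear for $\tau<\pi/\ell_0$. For $\pi/\ell_0\le\tau\le G$, equation (4.2) gives

$$\chi<\tau\,\frac{\ell_0^2-a}{\ell_0}\le\frac{\pi\sqrt{\ell_0^2-a^2}}{\ell_0}<\pi .$$

We can therefore choose $\Phi$ so that $f=j\sin\sigma\cos\varphi>0$ on $[0,G]$. Now lower $\ell$ slightly, so that $G<T<2G$. Then take $c$ slightly below $1$ and the initial phase slightly below $0$, which places the observer just off the equator. The new ray has exactly two crossings, and by continuity $f>0$ until slightly after the second. With $r_{\rm cut}$ just inside the second crossing, the ray belongs to $\mathcal S_2$.

For $a=0$, apply the same perturbation to an equatorial ray with $T<G$ and $f>0$ at the observer. It then has exactly one crossing, and we place $r_{\rm cut}$ just inside it. ∎

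### 4.2 Tear with a radial gap

We attach three radii to each point $p\in\mathcal C$. The first is

$$r_*(p)=\tilde r-\frac{\kappa^2}{2\tilde r+s\cosh\left[X(r_{\rm e})+\gamma\right]}. \tag{4.5}$$

By (2.7), a photon with the constants of $p$ takes exactly the Mino time $G$ to travel between $r_*$ and the horizon.

The other two radii refer to the critical ray that arrives at $p$. Let $\rho(p)$ be the radius at which $f$ first vanishes along it, and let $\rho_\times(p)$ be the supremum of the radii at which $f<0$. A critical ray has infinitely many crossings, so $f$ does become negative. This follows from proposition 1(a, b), and it is immediate if $a=0$ or $\sigma=0$. Thus

$$r_{\rm e}<r_*<\tilde r<\rho_\times\le\rho<\infty,$$

and $\rho_\times=\rho$ unless the first contact with the tilted plane is tangential. These two radii depend on the spin, the tilt and the observer, but not on $r_1$ or $r_2$.

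**Theorem 2.** *Let the spin, tilt and observer be arbitrary, and let $\delta$ denote distance along the inward normal from $p\in\mathcal C$.*

*(i) Suppose that $r_1<r_*(p)$ and $r_2>\rho(p)$ on a compact arc $\Gamma\subseteq\mathcal C$. Then, for all large $n$, the part of $\mathcal S_n$ in a fixed thin strip along $\Gamma$ is a nonempty band $\delta_n^-(p)\le\delta<\delta_n^+(p)$ with continuous edges. Uniformly on $\Gamma$,*

$$\delta_n^-=e^{\gamma(W_0-n)}\,[1+o(1)],\qquad \frac{\delta_n^+}{\delta_n^-}\longrightarrow e^{X(r_*)-X(r_1)}>1, \tag{4.6}$$

*where $W_0(p)$ is continuous. The edge $\delta_n^-$ does not depend on the disk. If $\Gamma=\mathcal C$, the bands are closed rings.*

*(ii) If $r_1>r_*(p)$ or $r_2<\rho_\times(p)$, then a neighborhood of $p$ contains no shadow point.*

*(iii) If the hypothesis of (ii) holds at every $p\in\mathcal C$, only finitely many orders occur. If it holds at even one $p$, only finitely many orders contain a ring closed around the black hole.*

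*Proof.* (i) We first derive the logarithmic law of [10], together with the derivative estimate that we need. Since $Q(\tilde r)\ne0$, near $\mathcal C$ the quartic factorizes as

$$R=\left[(r-r_0)^2+D\right]Q(r),$$

with $r_0$, $D$ and the coefficients of $Q$ analytic in $p$. Here $D=0$ on $\mathcal C$ and $D>0$ in $\mathcal A$. On $\mathcal C$, the vector $\kappa^2\nabla D$ is the screen gradient of $R$ at fixed $r=\tilde r$. Its components are

$$2aP\sin\Theta-2\tilde\Delta(x+a\sin\Theta),\qquad -2\tilde\Delta y .$$

If both vanished, $R=0$ would give $\tilde\Delta=a^2\sin^2\Theta$. The identity $P=\tilde r^2+a^2\cos^2\Theta+a\sin\Theta\,(x+a\sin\Theta)$ would then read $P=\tilde r^2+a^2\cos^2\Theta+P$, which is impossible. Hence $D=D_1\delta+O(\delta^2)$ with $D_1>0$.

Put $v=r-r_0$. The contribution to $T$ from outside a fixed window $|v|\le\epsilon$ is smooth in $p$. Inside the window only the even part of $Q^{-1/2}$ contributes, and it has the form $Q(r_0)^{-1/2}+v^2g(v)$ with $g$ smooth. The first term contributes $2Q(r_0)^{-1/2}{\rm arsinh}(\epsilon/\sqrt D)$. The second contributes a continuous function whose derivative is $O(|\ln D|)$, because $\int v^2(v^2+D)^{-3/2}dv=O(|\ln D|)$. Since $\tau_1$ and $G$ are smooth across $\mathcal C$, we obtain, uniformly in $p$,

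$$W=-\frac{\ln\delta}{\gamma}+W_0(p)+O(\delta|\ln\delta|),\qquad \partial_\delta W=-\frac1{\gamma\delta}+O(|\ln\delta|). \tag{4.7}$$

Because $r_1<\tilde r$, the function $T_1$ is smooth near $\Gamma$. On $\Gamma$ itself,

$$\frac{T_1}{G}=1-\frac{X(r_*)-X(r_1)}{\gamma}<1 .$$

Because $r_2>\rho>\tilde r$, the critical rays of $\Gamma$ reach $r_2$ in bounded time with $f>0$ throughout. The same is true of all nearby rays, so the last condition in (3.2) holds in a thin strip.

By (4.7), both $W$ and $W-T_1/G$ decrease strictly from $+\infty$ as $\delta$ grows in this strip. For large $n$, the equations $W=n$ and $W-T_1/G=n-1$ therefore have unique continuous solutions $\delta_n^-$ and $\delta_n^+$. Equations (3.2) and (4.7) now give the band and the limits (4.6).

(ii) If $r_1>r_*$, choose $r'$ with $r_*<r'<\min(r_1,\tilde r)$. The integral $\int_{r_{\rm e}}^{r'}dr/\sqrt R$ is continuous at $p$ and exceeds $G$ there. Every nearby captured ray thus spends more than a time $G$ inside $r_1$ and must hit the inner sub-disk.

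If $r_2<\rho_\times$, the critical ray has $f<0$ at some finite time with $r>r_2$. So does every nearby ray, which must therefore hit the outer sub-disk.

(iii) On a compact subset of $\mathcal A$, both $T$ and $\nu$ are bounded, so (2.5) bounds the order. Hence $\mathcal S_n$ lies in an arbitrarily thin collar of $\mathcal C$ when $n$ is large. If (ii) holds at every point, compactness gives a collar that is free of shadow. If (ii) holds at one point, a thin collar is cut by a normal segment that is free of shadow, and no ring can close. ∎

In particular, infinitely many orders require the gap to contain the whole interval $[r_*(p),\rho_\times(p)]$ for some $p$. The gap must then enclose a spherical photon orbit visible to the observer. This is impossible when $r_1\ge4$, however wide the gap is.

### 4.3 Explicit cases

**Zero spin.** Here $\tilde r=s=3$, $\kappa=\sqrt{27}$ and $\gamma=\pi$, so that

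$$r_*=3-\frac{9}{2+7\cosh\pi+4\sqrt3\sinh\pi}\approx2.9448 .$$

By (2.7), a critical ray that has swept the angle $\Psi$ is at the radius

$$\varrho(\Psi)=3+\frac9{2\cosh\Psi+\sqrt3\sinh\Psi-2}.$$

Let $\iota\in[0,\pi/2)$ be the angle between the line of sight and the axis of the outer sub-disk.

**Corollary 1.** *For $a=0$, infinitely many orders occur if and only if $r_1\le r_*$ and $r_2\ge\varrho(\pi/2+\iota)$. Closed rings of every order $n\ge1$ occur if and only if $r_1\le r_*$ and $r_2\ge\varrho(\pi/2-\iota)$.*

*Proof.* Measure the position angle $\vartheta$ on the screen from the projected axis of the outer sub-disk. Along a ray,

$$f=\cos\iota\cos\Psi+\sin\iota\cos\vartheta\sin\Psi .$$

Its first zero is simple and ranges over $[\pi/2-\iota,\ \pi/2+\iota]$ as $\vartheta$ varies. Necessity follows from theorem 2(iii).

Conversely, the angle swept between two fixed radii increases strictly with the impact parameter. If $r_1\le r_*$, every captured ray therefore has $T_1<G$. Outside $r_2$, it also sweeps a smaller angle than the critical ray. At fixed $\vartheta$, the function $W$ increases from a negative value to infinity, so $W=n$ is a closed curve. By (3.2), this curve lies in $\mathcal S_n$ at every $\vartheta$ for which $r_2\ge\rho$. ∎

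For a face-on outer sub-disk, both thresholds on $r_2$ equal $\varrho(\pi/2)\approx4.285$.

**The configurations of [8].** Take $a=0.94$ and $r_1=r_{\rm isco}\approx2.024$. The condition $r_1<r_*$ is equivalent to $r_1<\tilde r$ together with $X(r_1)-X(r_{\rm e})<\gamma$. Equations (2.5)–(2.7) give the following values at two points of $\mathcal C$.

| $\tilde r$ | $\lambda$ | $\eta$ | $\kappa$ | $s$ | $X(r_{\rm e})$ | $X(r_1)$ | $\gamma$ |
|---|---|---|---|---|---|---|---|
| 2.507 | 0 | 22.97 | 3.953 | 3.084 | 1.66 | 2.87 | $>2.54$ |
| 2.100 | 1.189 | 15.88 | 3.170 | 2.755 | 1.86 | 4.53 | $<2.46$ |

At the first point $r_1<r_*$. Let $\Theta=17^\circ$, and choose the ray with $\lambda=0$ that heads toward the pole. It has $|\dot\theta|\le\nu\approx4.884$. Outside $r_2$ it therefore covers a polar angle of at most $(\nu/\kappa)[X(r_2)-X(\infty)]$.

For $r_2=4,5,6$ this angle is below $88^\circ,65^\circ,52^\circ$, so $\theta$ stays below $71^\circ,48^\circ,35^\circ$, respectively. Since $j<1.03$, we have $j\tan\sigma\tan\theta<1$, and hence $f>0$, in each of the cases

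$$r_2=4,\ \sigma\le15^\circ;\qquad r_2=5,\ \sigma\le30^\circ;\qquad r_2=6,\ \sigma\le45^\circ .$$

These strict inequalities persist on a short arc of $\mathcal C$. Theorem 2(i) shows that all these configurations have infinitely many shadow components, for every $\Phi$. They include the five panels of figure 5 in [8] with $r_2\ge4$ in which complete rings were reported.

At the second point $r_1>r_*$. This point is visible for all $17^\circ\le\Theta<90^\circ$, because $\lambda^2\cot^217^\circ\approx15.1<\eta$. Theorem 2(iii) then applies at every inclination used in [8], for any $\sigma$, $\Phi$ and $r_2$. All sufficiently high orders are broken on the prograde side of the image, even when the first rings are closed.

## 5 Conclusions and Discussions

We have shown that the two kinds of tear studied in [8] behave very differently at high order. A radially continuous tear permits only the orders $0,1,2,3$, uniformly in spin, tilt, tearing radius and viewing direction. Order two is an effect of rotation, since it is impossible for $a=0$ and is realized for every $a>0$.

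A gap can support an infinite sequence of shadows, but only if it extends far enough on both sides of a visible photon orbit. The expectation of [8] therefore holds under the conditions of theorem 2(i) and fails under those of theorem 2(iii). For the simulated parameters, the high orders that exist converge to only a part of the critical curve.

These results also clarify what the dark features measure. Theorem 2(i) includes $\sigma=0$, so shadow rings alone indicate a gap and do not establish a tilt. The disk can hide the outer edge $W=n$ of a dark band, but it cannot move it. That edge, and the ratio $e^{-\gamma}$ between successive orders, depend only on the spacetime and the observer's inclination.

Two questions remain open. We have not decided whether order three occurs for a continuous tear with $a>3/5$, so the largest order at such spins is either two or three. For $a>0$, theorem 2 also does not cover the marginal cases $r_1=r_*$ and $\rho_\times\le r_2\le\rho$.

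As in [8], the disks here are static surfaces of zero thickness, and we have taken the outer one to extend to infinity. The dark bands narrow exponentially with order, and a disk of finite thickness may fill them. Determining how many survive in a radiating flow will require radiative transfer.

## References

[1] Event Horizon Telescope Collaboration, *Astrophys. J. Lett.* **875** (2019) L1.

[2] Event Horizon Telescope Collaboration, *Astrophys. J. Lett.* **930** (2022) L12.

[3] J. M. Bardeen, *Timelike and null geodesics in the Kerr metric*, in *Black Holes*, eds. C. DeWitt and B. S. DeWitt, Gordon and Breach (1973).

[4] A. Chael, M. D. Johnson and A. Lupsasca, *Observing the inner shadow of a black hole: a direct view of the event horizon*, *Astrophys. J.* **918** (2021) 6 [arXiv:2106.00683].

[5] S. Hu, D. Li and C. Deng, *Novel inner shadows of the Kerr black hole with a tilted thin accretion disk*, *JCAP* **06** (2025) 036 [arXiv:2410.09445].

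[6] C. Nixon, A. King, D. Price and J. Frank, *Astrophys. J. Lett.* **757** (2012) L24.

[7] M. Liska et al., *Mon. Not. Roy. Astron. Soc.* **507** (2021) 983.

[8] S. Hu, D. Li, C. Deng and K. He, *Reshaping the inner shadow of a Kerr black hole by a torn accretion disk*, arXiv:2604.20499.

[9] M. D. Johnson et al., *Universal interferometric signatures of a black hole's photon ring*, *Sci. Adv.* **6** (2020) eaaz1310.

[10] S. E. Gralla and A. Lupsasca, *Lensing by Kerr black holes*, *Phys. Rev. D* **101** (2020) 044031 [arXiv:1910.12873].

[11] G. S. Bisnovatyi-Kogan and O. Yu. Tsupko, *Analytical study of higher-order ring images of accretion disk around black hole*, arXiv:2201.01716.

[12] O. Yu. Tsupko, F. Aratore and V. Perlick, *Overlapping of photon rings in black hole imaging*, arXiv:2510.22804.

[13] D. Ovchinnikov, J. Schee and Z. Stuchlík, *Observational signatures of misaligned double-ring and double-torus configurations around a Schwarzschild black hole*, arXiv:2605.13459.

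[14] S. E. Gralla and A. Lupsasca, *Null geodesics of the Kerr exterior*, *Phys. Rev. D* **101** (2020) 044032 [arXiv:1910.12881].

[15] E. Teo, *Spherical photon orbits around a Kerr black hole*, *Gen. Rel. Grav.* **35** (2003) 1909.

[16] S. Chandrasekhar, *The Mathematical Theory of Black Holes*, Oxford University Press (1983).
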